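\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The mass constraint for KP type equations]{\bf A short proof of the mass constraint for KP type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinet, Saut and Tzvetkov showed that solutions of Kadomtsev--Petviashvili (KP) type equations acquire zero mass in $x$ instantly. We give a short proof of their theorem on the fundamental solution, by applying Cauchy's theorem along one explicit curve. The proof covers every order of dispersion $\alpha>0$ and gives pointwise bounds. Two assertions of the original statement are obtained only for $\alpha\geq 2$, and we show that both are false for $\alpha<2$.
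\end{abstract}

\maketitle

\section{Introduction}

Long dispersive waves which travel along the $x$ axis and vary slowly in $y$ are described, following \cite{KP}, by equations of the form
\begin{equation}\label{kp}
u_t+uu_x-Lu_x+\partial_x^{-1}u_{yy}=0,\qquad
\widehat{Lf}(\xi)=\varepsilon|\xi|^{\alpha}\widehat f(\xi),
\end{equation}
with $\alpha>0$ and $\varepsilon=\pm1$. For $\alpha=2$ these are the KP-II ($\varepsilon=1$) and KP-I ($\varepsilon=-1$) equations. The last term of the equation suggests that $u$ should be the $x$ derivative of a function vanishing at $x=\pm\infty$, and hence that
\begin{equation}\label{mass}
\int_{-\infty}^{\infty}u(t,x,y)\,dx=0\qquad\text{for all } y\in\R .
\end{equation}
The differentiated equation and the Duhamel formula, however, accept data which violate \eqref{mass}. One may then ask whether the flow creates the constraint.

In the integrable case this question was studied by inverse scattering, see \cite{BPP,FS}. For general $\alpha$ it was answered by Molinet, Saut and Tzvetkov \cite{MST}. Their main result, \cite[Theorem~2.1]{MST}, is stated for $\alpha>1/2$ and $t\neq0$. It says that the fundamental solution $G$ of the linear equation is continuous and bounded, that $G=\partial_xA$ with $A$ continuous and bounded, and that $A\star\varphi$ vanishes at $x=\pm\infty$ when $\varphi\in L^1(\R^2)$. It concludes that the solution $\partial_x(A\star\varphi)$ satisfies \eqref{mass} as a generalized Riemann integral.

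This statement needs two corrections when $\alpha<2$. First, $G$ is then unbounded. This was pointed out by Linares, Pilod and Saut in a footnote to \cite[Theorem~2.4]{LPS}, where the existence of $A$ is also stated for all $\alpha>0$. Second, for general $L^1$ data the solution need not be Riemann integrable in $x$ on any interval, so that \eqref{mass} has to be read through the primitive. We prove the theorem exactly as stated for $\alpha\geq2$. For $0<\alpha<2$ we prove it with these two corrections, and we show that both are necessary.

The proof in \cite{MST} treats the oscillatory integrals for $G$ and $A$ separately. It cuts them into three and five pieces, which are handled by integrations by parts and by the lemmas of Riemann--Lebesgue and van der Corput. Here both functions come from one absolutely convergent integral over a ray in the complex plane. Their smoothness is then immediate. The decay of $A$ and the bound on $G$, including the endpoint $\alpha=2$, are two cases of one estimate. To obtain it we bend the ray into an explicit curve and use $|\sin h-h|\leq|h|^3/6$.

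The ideas behind this are classical. The Gaussian integration in the transverse frequency is the one used in \cite{S,MST,LPS}. Our integral is, after a change of variable, Fax\'en's integral, and passing through a saddle point is the standard way to study it, see \cite[Chapters 4 and 9]{O}. Uniform bounds for related oscillatory integrals are found in \cite{KPV,BT,BS}. No result of these works is used below. What we add is the choice of the curve, which makes the estimate a short computation valid for all $\alpha>0$.

Section~2 contains the proof of the main theorem and its nonlinear consequence. Section~3, which the proof does not depend on, gives the counterexamples for $\alpha<2$. Section~4 treats three space dimensions. We do not discuss the KP-BBM equations of \cite{MST}.

Throughout, $p=\alpha+1$, complex powers are principal, and $c$ stands for positive constants which may change from line to line.

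\section{KP type equations}

\subsection{The linear case}
The Cauchy problem
\begin{equation}\label{lin}
(u_t-Lu_x)_x+u_{yy}=0,\qquad u(0,\cdot,\cdot)=\varphi\in L^1(\R^2),
\end{equation}
is solved in $\mathcal S'(\R^2)$ by
$$
S(t)\varphi=G\star\varphi:=\mathcal F^{-1}\big[e^{it\omega}\widehat\varphi\,\big],
\qquad G(t,\cdot,\cdot)=\mathcal F^{-1}\big[e^{it\omega}\big],
$$
where $\omega(\xi,\eta)=\varepsilon\xi|\xi|^\alpha-\eta^2/\xi$.

If a distribution $u$ on $\R^2$ equals $\partial_xv$ with $v$ continuous, we set
\begin{equation}\label{prim}
u(\cdot,y)=\partial_x[v(\cdot,y)],\qquad \int_a^bu(x,y)\,dx=v(b,y)-v(a,y).
\end{equation}
This does not depend on the choice of $v$, and the integral over $\R$ is the limit as $a\to-\infty$ and $b\to+\infty$ independently. When $u$ is continuous, mollification shows that the integral in \eqref{prim} is the Riemann integral. In that case $v$ belongs to $C^1_x(\R^2)$, the space of continuous functions with a continuous $x$ derivative.

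\begin{theo}\label{main}
Let $\alpha>0$, $\varepsilon=\pm1$, $t\neq0$, and put $\zeta=|t|^{-1/p}\big(x+\frac{y^2}{4t}\big)$.

\smallskip
\noindent{\rm(a)} There is a smooth function $A(t,\cdot,\cdot)$ on $\R^2$ such that $G=\partial_xA$ and
\begin{equation}\label{bounds}
|A|\leq c\,|t|^{-\frac12-\frac1{2p}}(1+|\zeta|)^{-\frac12},\qquad
|G|\leq c\,|t|^{-\frac12-\frac3{2p}}(1+|\zeta|)^{\frac1\alpha-\frac12},
\end{equation}
with $c$ depending only on $\alpha$. In particular $A(t,\cdot,\cdot)\in C\cap L^\infty\cap C^1_x$, and $G(t,\cdot,\cdot)$ is continuous, and bounded if $\alpha\geq2$.

\smallskip
\noindent{\rm(b)} For $\varphi\in L^1(\R^2)$, the function $A\star\varphi$ is bounded and continuous,
$$
\lim_{|x|\to\infty}(A\star\varphi)(t,x,y)=0\qquad\text{for all }y\in\R,
$$
and $u(t)=S(t)\varphi=G\star\varphi$ equals $\partial_x(A\star\varphi)$. Hence \eqref{mass} holds, in the sense of \eqref{prim}.

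\smallskip
\noindent{\rm(c)} If $u(t)$ is continuous, which is always the case when $\alpha\geq2$, then $A\star\varphi\in C^1_x(\R^2)$ and \eqref{mass} holds as a generalized Riemann integral.
\end{theo}

\begin{rem}\label{cont}
For $\alpha<2$, the solution $u(t)$ is continuous as soon as $\varphi_x\in L^1$, since then $u=A\star\varphi_x$. It is also continuous if $(1+|x|+y^2)^{\frac1\alpha-\frac12}\varphi\in L^1$, since \eqref{bounds} then allows us to differentiate $A\star\varphi$ under the integral sign.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\omega$ is odd, $G(t,x,y)=G(-t,-x,-y)$, and we may assume $t>0$. Let $\Gamma$ be the ray $\{re^{i/p}:r>0\}$, oriented away from $0$. For $k\geq0$ put
$$
F_k(\lambda)=\int_\Gamma z^{k-\frac12}\,e^{i(\lambda z+z^p)}\,dz .
$$
On $\Gamma$ we have $|e^{iz^p}|=e^{-r^p\sin1}$, and $p>1$. So $F_k$ is entire and $F_k'=iF_{k+1}$.

We first express $G$ through $F_1$. For $\sigma>0$, let $G_\sigma$ be the inverse Fourier transform of the integrable function $\exp\big(it\omega-\sigma|\xi|^p-\sigma\eta^2/|\xi|\big)$. Then $G_\sigma\to G$ in $\mathcal S'$ as $\sigma\to0$. The half-planes $\xi=\pm\varepsilon s$, $s>0$, give conjugate contributions to $G_\sigma$, and the integral in $\eta$ is Gaussian. With $b=\sigma+i\varepsilon t$ we find
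$$
G_\sigma=\frac1{2\pi^{3/2}}\re\Big[b^{-\frac12}\int_0^\infty s^{\frac12}
\exp\Big(\Big(i\varepsilon x-\frac{y^2}{4b}\Big)s+(it-\sigma)s^p\Big)ds\Big].
$$
In the sector $0\leq\arg s\leq1/p$ we have $\re[(it-\sigma)s^p]\leq-\sigma|s|^p\cos1$, so the path can be turned onto $\Gamma$. There the exponential has modulus at most $\exp\big((|x|+y^2/4t)r-tr^p\sin1\big)$, whatever $\sigma$ is. We let $\sigma\to0$ by dominated convergence, with bounds locally uniform in $(x,y)$, and substitute $s=t^{-1/p}z$. This gives
\begin{equation}\label{G}
G=\frac{t^{-\frac12-\frac3{2p}}}{2\pi^{3/2}}\re\big[e^{-i\varepsilon\pi/4}F_1(\varepsilon\zeta)\big].
\end{equation}
Since $F_0'=iF_1$, we have $G=\partial_xA$ with
\begin{equation}\label{A}
A=\frac{\varepsilon\,t^{-\frac12-\frac1{2p}}}{2\pi^{3/2}}\im\big[e^{-i\varepsilon\pi/4}F_0(\varepsilon\zeta)\big].
\end{equation}
Part (a) now follows from the cases $k=0$ and $k=1$ of the next lemma.

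\begin{lem}\label{key}
For $k\geq0$ and $\lambda\in\R$, one has $|F_k(\lambda)|\leq c_{k,\alpha}\,(1+|\lambda|)^{\frac k\alpha-\frac12}$.
\end{lem}

\begin{proof}
For $\lambda\geq1$, we have $|F_k(\lambda)|\leq\int_0^\infty r^{k-\frac12}e^{-\lambda r\sin(1/p)}dr=c\lambda^{-k-\frac12}$. As $F_k$ is continuous, it remains to consider $\lambda=-p\mu^\alpha$ with $\mu\geq1$. Replacing $z$ by $\mu z$ gives
\begin{equation}\label{scaled}
F_k(\lambda)=\mu^{k+\frac12}\int_\Gamma z^{k-\frac12}e^{iN\Phi(z)}\,dz,
\qquad \Phi(z)=z^p-pz,\quad N=\mu^p .
\end{equation}
We move $\Gamma$ onto the following curve through the saddle point $z=1$:
$$
\gamma(r)=re^{ih/p},\qquad h=h(r)=\frac{r^\alpha-1}{r^\alpha+1}\in(-1,1),\qquad r>0 .
$$
Cauchy's theorem permits this, because the arcs $|z|=r$, $h/p\leq\arg z\leq1/p$, contribute nothing in the limit. Indeed, their contribution is $O(r^{k+1/2})$ as $r\to0$, while for large $r$ one has $\im\Phi\geq r^p\sin\frac12-pr$ on them. Note that $|\gamma'|\leq2$, since $0<rh'\leq\alpha/2$.

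Using $|\sin h-h|\leq|h|^3/6$ and $r^\alpha-1=(r^\alpha+1)h$, we get
\begin{align*}
\im\Phi(\gamma(r))&=r\Big(r^\alpha\sin h-p\sin\frac hp\Big)\\
&\geq r\Big((r^\alpha-1)h-(r^\alpha+1)\frac{|h|^3}{6}\Big)
\geq\frac56\,r\,(r^\alpha+1)\,h^2 .
\end{align*}
Put $r=q^2$. The last expression vanishes only at $q=0$ and $q=1$, in both cases exactly to second order, and it grows like $q^{2p}$ at infinity. Hence, for some $c_0>0$,
\begin{equation}\label{gauss}
\im\Phi(\gamma(q^2))\geq c_0\min\big(q^2,(q-1)^2\big),\qquad q>0 .
\end{equation}
The integral in \eqref{scaled} is therefore bounded in modulus by
$$
4\int_0^\infty q^{2k}\big(e^{-c_0Nq^2}+e^{-c_0N(q-1)^2}\big)dq\leq cN^{-\frac12}.
$$
So $|F_k(\lambda)|\leq c\mu^{k+\frac12-\frac p2}=c|\lambda|^{\frac k\alpha-\frac12}$.
\end{proof}

By (a), $A$ is bounded and continuous, and tends to $0$ as $|x|\to\infty$ for each fixed $y$. Dominated convergence passes these three properties to $A\star\varphi$. The identity $S(t)\varphi=\partial_x(A\star\varphi)$ holds for $\varphi\in C_c^\infty$, and both sides are continuous from $L^1$ to $\mathcal S'$. This proves (b). If $\alpha\geq2$, then $G$ is bounded and continuous, so $G\star\varphi$ is an ordinary convolution and is continuous. Part (c) follows by the observation made after \eqref{prim}.
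\end{proof}

\subsection{The nonlinear case}
We turn to
\begin{equation}\label{nonlin}
(u_t+uu_x-Lu_x)_x+u_{yy}=0,\qquad u(0,\cdot,\cdot)=\varphi .
\end{equation}
Let $H^{2,0}$ be the space of $f\in L^2(\R^2)$ with $f_{xx}\in L^2(\R^2)$. The next statement is \cite[Theorem~2.2]{MST}, with the correction needed for $\alpha<2$. Its deduction from the linear theorem follows \cite{MST}.

\begin{theo}\label{nl}
Let $\alpha>0$ and $\varphi\in L^1\cap H^{2,0}$, and let $u\in C([0,T];H^{2,0})$ solve \eqref{nonlin} in the sense of distributions. Let $0<t\leq T$. Then $u(t)-S(t)\varphi$ is continuous, and $u(t)=\partial_xV$, where $V$ is continuous and tends to $0$ as $|x|\to\infty$ for every $y$. Hence \eqref{mass} holds, in the sense of \eqref{prim}.

If $S(t)\varphi$ is continuous, which is always the case when $\alpha\geq2$, then $u(t)$ is continuous, $V\in C^1_x(\R^2)$, and \eqref{mass} holds as a generalized Riemann integral.
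\end{theo}

\begin{proof}
Both $f=uu_x$ and $f_x=u_x^2+uu_{xx}$ belong to $C([0,T];L^1)$. Off the null set $\{\xi=0\}$ the equation reads $\partial_t\widehat u=i\omega\widehat u-\widehat f$, so that
$$
u(t)=S(t)\varphi-\int_0^tS(t-s)f(s)\,ds .
$$
By Theorem~\ref{main}, the integral equals $\partial_xW$, where
$$
W=\int_0^tA(t-s)\star f(s)\,ds,\qquad \partial_xW=\int_0^tA(t-s)\star f_x(s)\,ds .
$$
The bound $\|A(t-s)\|_{L^\infty}\leq c(t-s)^{-\frac12-\frac1{2p}}$ is integrable in $s$, because $p>1$. By dominated convergence, $W$ and $\partial_xW$ are continuous, and $W\to0$ as $|x|\to\infty$ for every $y$. Take $V=A(t)\star\varphi-W$.
\end{proof}

\section{Counterexamples for $\alpha<2$}

We now check that the condition $\alpha\geq2$ cannot be relaxed at any of the places where it appears in Section~2.

\begin{proposition}\label{sharp}
Let $0<\alpha<2$ and $t\neq0$. Then $G(t,\cdot,0)$ is unbounded. Moreover, there is $\varphi\in L^1\cap H^{2,0}$ such that $(A\star\varphi)(t,\cdot,0)$ is Lipschitz on no interval.
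\end{proposition}

For this $\varphi$, the distribution $(S(t)\varphi)(\cdot,0)$ is not a bounded function on any interval, so it has no Riemann integral on any interval. In particular $S(t)\varphi$ is not continuous. By Theorem~\ref{nl}, a solution of \eqref{nonlin} in $C([0,t];H^{2,0})$ with this datum cannot be continuous at time $t$ either.

\begin{proof}
We may assume $t>0$. Take $k=1$ in \eqref{scaled} and integrate along $w(q)=\gamma(q^2)$, for which $|w^{1/2}w'|\leq4q^2$. By \eqref{gauss}, the range $q<1/2$ contributes $O(N^{-3/2})$ to the integral. In the range $q>1/2$ put $q=1+sN^{-1/2}$, and note that \eqref{gauss} supplies the majorant $4(1+|s|)^2e^{-c_0s^2}$. We have $\Phi(1)=-\alpha$, $\Phi'(1)=0$, $\Phi''(1)=p\alpha$, and $\beta:=w'(1)=2+i\alpha/p$. Dominated convergence gives, as $\mu\to\infty$,
$$
F_1(-p\mu^\alpha)=\mu^{1-\frac\alpha2}e^{-i\alpha\mu^p}\big(\kappa+o(1)\big),\qquad
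\kappa=\beta\int_\R e^{ip\alpha\beta^2s^2/2}\,ds\neq0 .
$$
Let $\mu\to\infty$ through values for which $e^{-i\varepsilon\pi/4}e^{-i\alpha\mu^p}\kappa>0$. Then \eqref{G} shows that $G(t,\cdot,0)$ is unbounded.

Next write $A(t,x,y)=a(x+y^2/4t)$, so that $a'=G(t,\cdot,0)$, and fix an open interval $I$. The difference quotients on $I$ of $(A\star\varphi)(t,\cdot,0)$ are continuous linear functionals of $\varphi$ on the Banach space $X=L^1\cap H^{2,0}$. Suppose that their norms are bounded by $c$. For $\psi\in C_c^\infty(\R)$ and $R>0$, take
$$
\varphi(x,y)=R^{-1}\mathbf 1_{[0,R]}(y)\,\psi\Big(x-\frac{y^2}{4t}\Big).
$$
Then $(A\star\varphi)(t,\cdot,0)=a\star\psi$, while $\|\varphi\|_{L^1}=\|\psi\|_{L^1}$ and $\|\varphi\|_{H^{2,0}}=O(R^{-1/2})$. Letting $R\to\infty$, we get $|a'\star\psi|\leq c\|\psi\|_{L^1}$ on $I$ for every $\psi$. This makes $a'$ bounded, a contradiction.

By the Banach--Steinhaus theorem, the difference quotients on $I$ are therefore unbounded for all $\varphi$ in a dense $G_\delta$ subset of $X$. Baire's theorem gives a $\varphi$ which works for all intervals with rational endpoints.
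\end{proof}

\section{Extensions}

The same lemma covers the three dimensional equation
$$
(u_t-Lu_x)_x+\Delta_yu=0,\qquad y\in\R^2 ,
$$
discussed in \cite[Section~4]{MST}. The Gaussian integral in $\eta\in\R^2$ now produces the factor $\pi s/b$ in place of $(\pi s/b)^{1/2}$. For $t>0$ and $\zeta=t^{-1/p}(x+|y|^2/4t)$, the computation leading to \eqref{G} and \eqref{A} gives
$$
G=\frac{\varepsilon\,t^{-1-\frac2p}}{4\pi^2}\im F_{3/2}(\varepsilon\zeta)=\partial_xA,\qquad
A=-\frac{t^{-1-\frac1p}}{4\pi^2}\re F_{1/2}(\varepsilon\zeta).
$$
Both functions are smooth. By Lemma~\ref{key}, $A$ is bounded and vanishes at $x=\pm\infty$ when $\alpha>1$, and $G$ is bounded when $\alpha\geq3$. Thus parts (b) and (c) of Theorem~\ref{main} hold on $\R^3$ for $\alpha>1$, with $\alpha\geq3$ replacing $\alpha\geq2$ in (c).

\begin{thebibliography}{99}

\bibitem{BS} M.~Ben-Artzi and J.-C.~Saut, \emph{Uniform decay estimates for a class of oscillatory integrals and applications}, Differential Integral Equations 12 (1999), 137--145.

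\bibitem{BT} M.~Ben-Artzi and F.~Treves, \emph{Uniform estimates for a class of evolution equations}, J. Funct. Anal. 120 (1994), 264--299.

\bibitem{BPP} M.~Boiti, F.~Pempinelli and A.~Pogrebkov, \emph{Solutions of the KPI equation with smooth initial data}, Inverse Problems 10 (1994), 505--519.

\bibitem{FS} A.~S.~Fokas and L.-Y.~Sung, \emph{The Cauchy problem for the Kadomtsev--Petviashvili-I equation without the zero mass constraint}, Math. Proc. Cambridge Philos. Soc. 125 (1999), 113--138.

\bibitem{KP} B.~B.~Kadomtsev and V.~I.~Petviashvili, \emph{On the stability of solitary waves in weakly dispersing media}, Soviet Phys. Dokl. 15 (1970), 539--541.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{LPS} F.~Linares, D.~Pilod and J.-C.~Saut, \emph{The Cauchy problem for the fractional Kadomtsev--Petviashvili equations}, SIAM J. Math. Anal. 50 (2018), 3172--3209. Numbering as in arXiv:1705.09744.

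\bibitem{MST} L.~Molinet, J.-C.~Saut and N.~Tzvetkov, \emph{Remarks on the mass constraint for KP type equations}, SIAM J. Math. Anal. 39 (2007), 627--641. Statements and numbering as in arXiv:math/0603303.

\bibitem{O} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{S} J.-C.~Saut, \emph{Remarks on the generalized Kadomtsev--Petviashvili equations}, Indiana Univ. Math. J. 42 (1993), 1011--1026.

\end{thebibliography}

\end{document}
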